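\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[On the derivative of a stochastic flow]{On the derivative of a stochastic flow with bounded measurable drift and a sharp condition for its continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $d$-dimensional SDE with additive Brownian noise and an arbitrary bounded measurable drift, we show that the derivative in the initial point is the unique solution of the linearized equation. We find the exact condition on the modulus of continuity of the drift that guarantees a flow of $C^1$-diffeomorphisms; when it fails, the flow can be nowhere Lipschitz. An integral form of the condition covers all bounded drifts of bounded variation.
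\end{abstract}

\maketitle

\section*{Introduction}

We study the dependence on $x\in\R$, $d\ge1$, of the solution to
\begin{equation}\label{sde}
d\vp_t(x)=a(t,\vp_t(x))\,dt+dw_t,\qquad \vp_0(x)=x,\qquad t\in[0,T],
\end{equation}
where $w$ is a Wiener process in $\R$ and $a:[0,T]\times\R\to\R$ is a bounded Borel function. Strong existence and pathwise uniqueness are due to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}.

Let $E$ be the identity matrix. For smooth $a$ the derivative $Y_t(x)=\nabla\vp_t(x)$ satisfies
\begin{equation}\label{lin}
Y_t(x)=E+\int_0^t dA_s(x)\,Y_s(x),
\end{equation}
with $A_t(x)=\int_0^t\nabla a(s,\vp_s(x))\,ds$. Without any smoothness, $\vp_t$ is still differentiable in the Sobolev sense \cite{MNP}; see also \cite{FF}. One may then ask whether \eqref{lin} remains valid, and whether the derivative is a classical one.

Aryasova and Pilipenko \cite{AP14} proved \eqref{lin} for time-independent drifts of bounded variation whose partial derivatives are measures of Kato's class. In \cite{AP16} they allowed time dependence and multiplicative noise, keeping a Kato-type assumption. For H\"older drifts \eqref{lin} is a Young equation \cite{GG}. For $d=1$ the derivative can be expressed through local time \cite{At,AP12,BMPD}. None of this applies to a general bounded drift when $d\geq2$. In that case Davie's estimate \cite{Da1} gives $A$ only H\"older exponents below $1/2$, which is not enough for Stieltjes or Young integration.

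Flows of $C^1$-diffeomorphisms were constructed for H\"older drifts in \cite{FGP}, and for one-dimensional drifts of bounded variation with a one-sided bound on the derivative in \cite{At}. The weakest continuity assumption that we have found in this connection is the Dini condition $\int_{0}\omega(r)r^{-1}dr<\infty$ on the modulus of continuity $\omega$ of the drift \cite{WLW}. We know of no earlier example showing that any assumption beyond boundedness is needed.

This paper answers both questions. Equation \eqref{lin} holds, and determines $Y$, for \emph{every} bounded measurable drift (Theorem \ref{T1}). All bounded drifts with a given concave modulus of continuity $\omega$ generate flows of $C^1$-diffeomorphisms \emph{if and only if}
\begin{equation}\label{dud}
\int_0^{1/2}\frac{\omega(r)}{r\sqrt{\ln(1/r)}}\,dr<\infty
\end{equation}
(Theorems \ref{T2} and \ref{T3}). Theorem \ref{T2} also admits discontinuous drifts. In particular, the Sobolev derivative of \cite{AP14} is a continuous classical derivative, and it stays so when the Kato condition is dropped. Unlike \cite{AP16}, we treat additive noise only.

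Several ideas are borrowed. The basic estimate uses Zvonkin's transformation, as in \cite{FF}. We pass from conditional moments to exponential tails by the quantitative John--Nirenberg inequality of \cite{FHL,Le}, which was applied to Davie's estimate in \cite{Le,ALL}. Condition \eqref{dud} is Dudley's entropy condition \cite{Du} for the distance $\omega(|x-y|)$, and it arises from chaining. The counterexample combines oscillating functions of Hardy--Littlewood type with the second moment method for multiplicative chaos \cite{Ka}.

Section \ref{S1} contains a definition and two general lemmas, and Section \ref{S2} the statements. Smooth approximations are studied in Section \ref{S3}. The three theorems are proved in Sections \ref{S4}--\ref{S6}, and one technical estimate is left to the Appendix.

\section{Preliminaries: linear equations and a tail estimate}\label{S1}

We use the augmented filtration $(\mathcal F_t)$ of $w$ and write $\E_s=\E(\,\cdot\,|\mathcal F_s)$. The symbol $|\cdot|$ denotes the Euclidean or the operator norm, and $\|\cdot\|_m$ the norm in $L_m(\Omega)$, $1\le m<\infty$. Constants $C$ may change from line to line.

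Fix any $K>0$ with $|a|\le K$. Let $\B$ be the set of Borel maps $b:[0,T]\times\R\to\R$ with $|b|\le K$. Convergence in $\B$ means convergence in $L_{1,loc}$. A function is called \emph{smooth} if it has bounded derivatives of all orders in the space variable.

Let $X$ solve \eqref{sde} with some drift from $\B$. By Girsanov's theorem its law is equivalent to that of $x+w$. Together with the Cauchy--Schwarz inequality, the same theorem gives, for every Borel path functional $\Psi\ge0$,
\begin{equation}\label{gir}
\E_s\Psi(X_{s+\cdot})\le e^{K^2T/2}\big(\E\Psi^2(z+w_\cdot)\big)^{1/2}\big|_{z=X_s}.
\end{equation}

For a non-random partition $\pi=\{0=t_0<t_1<\dots<t_n=T\}$ with mesh $|\pi|$, put $\Delta_iA=A_{t_{i+1}}-A_{t_i}$. The following definition is modelled on \cite{Da2}.

\begin{Definition}\label{D1}
Let $A$ be a continuous matrix process. A continuous matrix process $Y$ with $Y_0=E$ \emph{solves} $Y_t=E+\int_0^tdA_s\,Y_s$ if
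\[
\sum_i\big|Y_{t_{i+1}}-Y_{t_i}-(\Delta_iA)Y_{t_i}\big|\to0\quad\text{in probability as }|\pi|\to0 .
\]
\end{Definition}

The integral is then the limit of its left Riemann sums. If $A$ has bounded variation, the definition is equivalent to the Lebesgue--Stieltjes equation.

\begin{Lemma}\label{L1}
Suppose that there is a solution $Y$ with invertible values. Then it is the only solution, and
\begin{equation}\label{prod}
\max_j\big|(E+\Delta_{j-1}A)\cdots(E+\Delta_0A)-Y_{t_j}\big|\to0\quad\text{in probability as }|\pi|\to0 .
\end{equation}
\end{Lemma}

\begin{proof}
For matrices $V_0=E,V_1,\dots,V_n$ put $r_j(V)=V_{j+1}-(E+\Delta_jA)V_j$, and define $r_j(Y)$ likewise from the $Y_{t_j}$. The matrices $D_j=Y_{t_j}^{-1}V_j$ satisfy
\[
D_{j+1}-D_j=Y_{t_{j+1}}^{-1}\big(r_j(V)-r_j(Y)D_j\big).
\]
With $c=\sup_t|Y_t^{-1}|$, the discrete Gronwall inequality gives
\[
\max_j|D_j-E|\le c\sum_j\big(|r_j(V)|+|r_j(Y)|\big)\exp\Big\{c\sum_j|r_j(Y)|\Big\}.
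\]
Apply this to the values of a second solution, and to the products in \eqref{prod}, for which $r_j(V)=0$.
\end{proof}

The next lemma is a form of the John--Nirenberg inequality from \cite{FHL,Le}.

\begin{Lemma}\label{L2}
Let $D$ be a continuous adapted matrix process on $[s,s+\delta]$, and let $\eta,\theta>0$. Suppose that $\E_u\sup_{t\in[u,v]}|D_t-D_u|\le\eta(v-u)^\theta$ whenever $s\le u\le v\le s+\delta$. Then for every integer $M\ge1$,
\[
\P\Big\{\sup_t|D_t-D_s|>3e^2\eta\,\delta^\theta M^{1-\theta}\Big\}\le e^{-M}.
\]
\end{Lemma}

\begin{proof}
Split $[s,s+\delta]$ into $M$ equal parts, let $[u,v]$ be one of them, and put $\gamma=\eta(\delta/M)^\theta$. For a stopping time $\sigma$ with values in $[u,v]$ we have $\E_\sigma\sup_{t\in[\sigma,v]}|D_t-D_\sigma|\le\gamma$. This is clear if $\sigma$ takes finitely many values, and it follows in general from Fatou's lemma.

Let $\nu$ be the number of successive displacements of size $e^2\gamma$ that $D$ completes on $[u,v]$. By Chebyshev's inequality, $\P\{\nu\ge k\,|\,\mathcal F_u\}\le e^{-2k}$. Hence
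\[
\E_u\exp\Big\{\sup_{t\in[u,v]}|D_t-D_u|/(e^2\gamma)\Big\}\le\E_ue^{\nu+1}\le\sum_{k\ge0}e^{1-k}<e^2 .
\]
Successive conditioning gives $\E\exp\{\sup_t|D_t-D_s|/(e^2\gamma)\}\le e^{2M}$. Chebyshev's inequality finishes the proof.
\end{proof}

\section{The main results}\label{S2}

\begin{Theorem}\label{T1}
Let $a$ be bounded and measurable, and let $m\ge1$.

1) For each $x$ there is a continuous adapted process $A(x)$ such that, for every sequence of smooth $a_n\to a$ in $\B$,
\[
\Big\|\sup_{t\le T}\Big|\int_0^t\nabla a_n(s,\vp_s(x))\,ds-A_t(x)\Big|\Big\|_m\to0 .
\]

2) Equation \eqref{lin} has a unique solution $Y(x)$ in the sense of Definition \ref{D1}. It is given by \eqref{prod}, and $\det Y_t(x)=\exp\{\operatorname{tr}A_t(x)\}$.

3) The map $x\mapsto\vp(x)$ from $\R$ to $L_m(\Omega;C([0,T];\R))$ is continuously differentiable, with derivative $Y(x)$. Moreover, $\vp$ has a version continuous in $(t,x)$ such that almost surely, for all $t$, we have $\vp_t\in W^1_{m,loc}$ and $\nabla\vp_t=Y_t$ almost everywhere.
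\end{Theorem}

We always work with this version of $\vp$.

\begin{Remark}
Sobolev differentiability is known from \cite{MNP}, and the existence of $A$ is close to results in \cite{Da1,FP}. What is new is that $A$ alone determines the derivative, through \eqref{lin} and \eqref{prod}, with no second-order correction.

Under the assumptions of \cite{AP14}, it is shown there that the integrals of the mollified gradient along a Wiener path converge to the additive functional associated with the measure $\nabla a$. By equivalence of laws, $A$ is that functional. Thus Theorem \ref{T1} contains the main theorem of \cite{AP14}.
\end{Remark}

Call a pair $p,q\in[2,\infty]$ \emph{admissible} if
\[
\theta=\theta(p,q):=\frac12\Big(1-\frac dp-\frac2q\Big)>0 .
\]
For a ball $U\subset\R$ and $p,q\in[1,\infty]$ put
\[
\omega^U_{p,q}(r)=\sup_{|h|\le r}\|a(\cdot,\cdot+h)-a\|_{L_q(0,T;L_p(U))}.
\]

\begin{Theorem}\label{T2}
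Let $a$ be bounded and measurable. Suppose that for every ball $U$ there is an admissible pair with
\begin{equation}\label{cond}
\int_0^{1/2}\frac{\omega^U_{p,q}(r)}{r\,(\ln(1/r))^{\theta}}\,dr<\infty .
\end{equation}
Then $Y$ has a version continuous in $(t,x)$. Almost surely, for all $t\in[0,T]$, the map $\vp_t$ is a $C^1$-diffeomorphism of $\R$ and $\nabla\vp_t(x)=Y_t(x)$ for all $x$.
\end{Theorem}

By a \emph{modulus} we mean a continuous non-decreasing concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$.

\begin{Theorem}\label{T3}
Let $d\ge1$, and let $\omega$ be a modulus for which \eqref{dud} fails. Then there is a bounded time-independent drift with $|a(x)-a(y)|\le\omega(|x-y|)$ such that almost surely, for every $t\in(0,T]$, the map $\vp_t$ is not Lipschitz on any non-empty open set.
\end{Theorem}

Taking $p=q=\infty$ in Theorem \ref{T2}, we obtain the following criterion.

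\begin{Corollary}
Let $\omega$ be a modulus. Condition \eqref{dud} is necessary and sufficient for every bounded drift with $|a(t,x)-a(t,y)|\le\omega(|x-y|)$ to generate a flow of $C^1$-diffeomorphisms.
\end{Corollary}

We do not claim that the exponent in \eqref{cond} is optimal for the other pairs $(p,q)$.

\begin{Example}
Let $\omega(r)=(\ln(1/r))^{-\gamma}$ near zero. Then \eqref{dud} holds exactly when $\gamma>1/2$, whereas the Dini condition requires $\gamma>1$.
\end{Example}

\begin{Example}
Suppose that for every ball $\omega^U_{1,1}(r)\le C_U(\ln(1/r))^{-\gamma}$, $r\le1/2$, where $\gamma>d+2$. Since $\omega^U_{p,p}\le(2K)^{1-1/p}(\omega^U_{1,1})^{1/p}$, condition \eqref{cond} holds with any $p=q\in(d+2,\gamma)$.

This covers every bounded drift in $L_1(0,T;BV_{loc})$ or in $L_1(0,T;W^s_{1,loc})$, $s>0$. It also covers constant vectors multiplied by the indicator of a bounded set whose boundary has upper box dimension less than $d$.

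For $d\ge3$ the drift $(\sin(1/|x|),0,\dots,0)$ has locally bounded variation, but its gradient is not of Kato's class. It still generates a flow of $C^1$-diffeomorphisms.
\end{Example}

Below we put $k_n=2^{2^n}$, $n\ge0$. Splitting the integral at the points $1/k_n$ shows that, for finite non-decreasing $\omega\geq0$ and $0<\theta\le1/2$,
\begin{equation}\label{sum}
\int_0^{1/2}\frac{\omega(r)\,dr}{r(\ln(1/r))^\theta}<\infty\iff\sum_n2^{n(1-\theta)}\omega(1/k_n)<\infty .
\end{equation}

\section{Linearized equations with smooth coefficients}\label{S3}

For a smooth $b$ and a continuous path $X$ define
\begin{gather*}
A^b_{s,t}=\int_s^t\nabla b(r,X_r)\,dr,\qquad Y^b_{s,t}=E+\int_s^t\nabla b(r,X_r)Y^b_{s,r}\,dr,\\
R^b_{s,t}=Y^b_{s,t}-E-A^b_{s,t}.
\end{gather*}
We omit the index $s$ when $s=0$, and write $Y^b(X)$ to indicate the path.

Fix a \emph{finite} admissible pair $(p,q)$. Put
\[
\varrho(y)=e^{-\sqrt{1+|y|^2}},\qquad [f]=\|\varrho f\|_{L_q(0,1;L_p(\R))}.
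\]
The following estimate is proved in the Appendix.

\begin{Lemma}\label{L3}
There is $\kappa=\kappa(d,p,q)>0$ such that, for all smooth $b,b':[0,1]\times\R\to\mathbb C^d$ bounded by $\kappa$ and all $m\ge1$,
\[
\Big\|\sup_{t\le1}|Y^b_t(w)-Y^{b'}_t(w)|\Big\|_m\le C(d,p,q,m)\,[b-b'] .
\]
\end{Lemma}

Put $\delta_0=\min\{1,(\kappa/2K)^2\}$ and $f_{s,\delta,z}(r,y)=\sqrt\delta\,f(s+\delta r,z+\sqrt\delta\,y)$. In the next two lemmas $X$ is a solution of \eqref{sde} with an arbitrary drift from $\B$. The constants depend only on $d,p,q,m,K,T$.

\begin{Lemma}\label{L4}
Let $b,b'\in\B$ be smooth, $0\le s<s+\delta\le T$ and $\delta\le\delta_0$. Put $N(z)=[(b-b')_{s,\delta,z}]$. Then, along $X$,
\begin{equation}\label{short}
\E_s\sup_{t\in[s,s+\delta]}\Big(|Y^b_{s,t}-Y^{b'}_{s,t}|+|A^b_{s,t}-A^{b'}_{s,t}|+\delta^{-1/2}|R^b_{s,t}-R^{b'}_{s,t}|\Big)^m\le CN(X_s)^m .
\end{equation}
\end{Lemma}

\begin{proof}
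By \eqref{gir} and Brownian scaling, it suffices to estimate moments of order $2m$ for the functions $\beta=b_{s,\delta,z}$ and $\beta'=b'_{s,\delta,z}$ along $w$ on $[0,1]$. These functions are bounded by $K\sqrt\delta$.

The function $F_t(\zeta)=Y_t^{\zeta\beta}-Y_t^{\zeta\beta'}$ is entire in $\zeta\in\mathbb C$, with $F_t(0)=0$ and $F_t'(0)=A_t^\beta-A_t^{\beta'}$. Put $\rho=\kappa/(K\sqrt\delta)\ge2$. On the circle $|\zeta|=\rho$, Lemma \ref{L3} gives $\|\sup_t|F_t(\zeta)|\|_{2m}\le C\rho N(z)$. By Cauchy's formula on this circle,
\[
A^\beta_t-A^{\beta'}_t=\frac1{2\pi i}\oint\frac{F_t(\zeta)}{\zeta^2}\,d\zeta,\qquad
R^\beta_t-R^{\beta'}_t=\frac1{2\pi i}\oint\frac{F_t(\zeta)}{\zeta^2(\zeta-1)}\,d\zeta .
\]
Minkowski's inequality bounds the $L_{2m}$-norms of the suprema of these expressions by $CN(z)$ and $CN(z)/\rho$ respectively. Their sum is $Y_t^\beta-Y_t^{\beta'}$.
\end{proof}

\begin{Lemma}\label{L5}
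For every $b\in\B$ and every starting point $x$ there are Borel path functionals $A^b,Y^b$ with the following properties.

1) For all smooth $b_n\to b$ in $\B$ and all $m$, we have $A^{b_n}(X)\to A^b(X)$ and $Y^{b_n}(X)\to Y^b(X)$ in $L_m(\Omega;C([0,T]))$.

2) $\|\sup_t|Y^b_t(X)|\|_m\le C$ and $\det Y_t^b=\exp\{\operatorname{tr}A^b_t\}$.

3) With $A^b_{s,t}=A^b_t-A^b_s$ and $Y^b_{s,t}=Y^b_t(Y^b_s)^{-1}$, estimate \eqref{short} holds for all $b,b'\in\B$.
\end{Lemma}

\begin{proof}
Split $[0,T]$ into finitely many intervals of length at most $\delta_0$. On each of them, \eqref{short} with $b'=0$ bounds all moments of $\sup_t|Y^{b_n}_{s,t}|$ uniformly in $n$. Also $[(b_n-b_{n'})_{s,\delta,z}]\to0$ as $n,n'\to\infty$, for each $z$ and boundedly.

The process $Y^{b_n}$ is a product, and $A^{b_n}$ a sum, of the contributions of these intervals. By \eqref{short} and H\"older's inequality, both sequences are Cauchy in every $L_m(\Omega;C([0,T]))$. Interlacing two sequences $(b_n)$ shows that the limits do not depend on the sequence.

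A subsequence converges almost surely along $x+w$, and this defines the Borel functionals. By equivalence of laws they serve for every $X$. Liouville's formula passes to the limit, and the estimates pass to the limit by Fatou's lemma.
\end{proof}

\begin{Lemma}\label{L6}
Let smooth $a_n$ converge to $a$ in $\B$, let $\vp_n$ be the solution of \eqref{sde} with drift $a_n$, and let $x_n\to x$. Then, for every $m$,
\[
\big(\vp_n(x_n),\nabla\vp_n(x_n)\big)\to\big(\vp(x),Y^a(\vp(x))\big)\quad\text{in }L_m(\Omega;C([0,T])).
\]
\end{Lemma}

\begin{proof}
Since $a_n(\cdot,x_n+\cdot)\to a(\cdot,x+\cdot)$ in $\B$, we may assume $x_n=x=0$. Note that $\nabla\vp_n(0)=Y^{a_n}(\vp_n(0))$. Denote the pairs in the statement by $\xi_n$ and $\xi$. For bounded continuous $\Psi$, Girsanov's theorem gives
\[
\E\Psi(\xi_n,w)=\E\Big[\mathcal E_n\,\Psi\Big(w,\,Y^{a_n}(w),\,w-\int_0^\cdot a_n(r,w_r)\,dr\Big)\Big],
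\]
where $\mathcal E_n=\exp\{\int_0^Ta_n(r,w_r)\,dw_r-\frac12\int_0^T|a_n(r,w_r)|^2dr\}$. The same formula holds for $\xi$, with $a$ in place of $a_n$. The densities $\mathcal E_n$ converge in probability and are bounded in $L_2$. With Lemma \ref{L5}, this shows that $(\xi_n,w)\to(\xi,w)$ in law.

The solution is strong, so $\xi$ is a Borel function of $w$. Given $\varepsilon>0$, choose a continuous map $F$ with $\E(\|\xi-F(w)\|_\infty\wedge1)<\varepsilon$. Then $\E(\|\xi_n-F(w)\|_\infty\wedge1)<\varepsilon$ for large $n$. Hence $\xi_n\to\xi$ in probability. All moments of $\|\xi_n\|_\infty$ are bounded by Lemma \ref{L5}, which completes the proof.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{S4}

Put $X=\vp(x)$, $A(x)=A^a(X)$ and $Y(x)=Y^a(X)$. Statement 1) and the formula for the determinant are contained in Lemma \ref{L5}.

\emph{Proof of 2).} We have $Y_{t_{i+1}}-Y_{t_i}-(\Delta_iA)Y_{t_i}=R^a_{t_i,t_{i+1}}Y_{t_i}$. Fix a finite $p=q>d+2$. By Lemma \ref{L1} it is enough to prove that
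\begin{equation}\label{rem}
\sum_i\|R^a_{t_i,t_{i+1}}\|_p\to0,\qquad|\pi|\to0 .
\end{equation}
Let $b\in\B$ be smooth, $f=a-b$ and $\delta_i=t_{i+1}-t_i\le\delta_0$. Clearly $|R^b_{t_i,t_{i+1}}|\le C_b\delta_i^2$. By \eqref{short},
\[
\|R^a_{t_i,t_{i+1}}-R^b_{t_i,t_{i+1}}\|_p\le C\delta_i^{1-1/p}J_i^{1/p},
\]
where
\[
J_i=\int_{t_i}^{t_{i+1}}\!\!\int_{\R}\varrho^p(y)\,\E|f(r,X_{t_i}+\sqrt{\delta_i}\,y)|^p\,dy\,dr .
\]
By H\"older's inequality, the sum in \eqref{rem} is at most $C_bT|\pi|+C(\sum_iJ_i)^{1/p}$.

Fix $\eta>0$. We always have $J_i\le C\delta_i$. For $t_i\ge\eta$ the density of $w_{t_i}$ at a point $z$ is at most $C_\eta e^{-|z|}$, so \eqref{gir} gives
\[
\E|f(r,X_{t_i}+\sqrt{\delta_i}\,y)|^p\le C_\eta e^{|y|/2}\Big(\int_{\R}|f(r,z)|^{2p}e^{-|z-x|}dz\Big)^{1/2}.
\]
Therefore
\[
\sum_iJ_i\le C(\eta+|\pi|)+C_\eta\int_0^T\Big(\int_{\R}|f(r,z)|^{2p}e^{-|z-x|}dz\Big)^{1/2}dr .
\]
Letting first $|\pi|\to0$, then $b\to a$, and then $\eta\to0$, we get \eqref{rem}.

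\emph{Proof of 3).} Take smooth $a_n\to a$ in $\B$. Lemma \ref{L6} applies to every subsequence of $(a_n)$ and every convergent sequence of starting points. Hence $\vp_n(x)\to\vp(x)$ and $\nabla\vp_n(x)\to Y(x)$ in $L_m(\Omega;C([0,T]))$ locally uniformly in $x$, and the limits are continuous in $x$. Passing to the limit in
\[
\vp_n(x+h)-\vp_n(x)=\int_0^1\nabla\vp_n(x+uh)h\,du
\]
proves the first assertion.

Choose jointly measurable versions of $\vp$ and $Y$. For every ball $U$ and every $m$,
\[
\E\int_U\sup_t\big(|\vp_{n,t}(x)-\vp_t(x)|^m+|\nabla\vp_{n,t}(x)-Y_t(x)|^m\big)\,dx\to0 .
\]
So a diagonal subsequence of $\vp_n$ converges almost surely in all the spaces $C([0,T];W^1_m(U))$. By Morrey's embedding the limit is a continuous version of $\vp$, and its gradient is $Y$. \qed

Morrey's embedding also gives, for each ball $U$, a finite random variable $\xi_U$ such that
\begin{equation}\label{hol}
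|\vp_t(x)-\vp_t(y)|\le\xi_U|x-y|^{1/2},\qquad x,y\in U,\ t\le T .
\end{equation}
Moreover, $|\vp_t(x)-x-w_t|\le KT$ for all $t$ and $x$.

\section{The proof of Theorem \ref{T2}}\label{S5}

Let $\mu\in C_0^\infty(\R)$ be a probability density supported in the unit ball. Put $\mu_n(y)=k_n^d\mu(k_ny)$ and $a_n=a*\mu_n$, the convolution being taken in space. We keep the original flow $\vp$ and mollify only the linearized equation. The main point is the following claim.

\smallskip
\emph{For every closed ball $U$, almost surely, the continuous fields $Y_t^{a_n}(\vp(x))$ converge uniformly on $[0,T]\times U$ to a field of invertible matrices.}
\smallskip

\emph{Step 1: localization.} Fix $L$ and put $\Omega_L=\{\sup_t|w_t|\le L,\ \xi_U\le L\}$. On $\Omega_L$ all trajectories starting from $U$ stay in a non-random ball $U_1$. Take $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on the $1$-neighbourhood of $U_1$. Put $b_0=0$ and $b_n=(\chi a)*\mu_n$ for $n\ge1$. On $\Omega_L$ we have $Y^{b_n}(\vp(x))=Y^{a_n}(\vp(x))$ for $x\in U$ and $n\geq1$.

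Let $p,q,\theta$ and $\omega=\omega^{U_2}_{p,q}$ be given by \eqref{cond} for a ball $U_2$ containing the $1$-neighbourhood of the support of $\chi$. Then
\[
\|b_{n+1}-b_n\|_{L_q(0,T;L_p(\R))}\le\eta_n:=C\big(\omega(1/k_n)+1/k_n\big),
\]
and $\sum_n2^{n(1-\theta)}\eta_n<\infty$ by \eqref{sum}.

We use Section \ref{S3} with a finite admissible pair $p_0\le p$, $q_0\le q$. By H\"older's inequality and scaling,
\[
[f_{u,v-u,z}]\le C\|f_{u,v-u,z}\|_{L_q(0,1;L_p)}\le C(v-u)^\theta\|f\|_{L_q(0,T;L_p)}.
\]
Thus for each $x$ and $0<v-u\le\delta_0$, Lemma \ref{L4} gives, along $\vp(x)$,
\begin{equation}\label{bmo}
\E_u\sup_{t\in[u,v]}|Y^{b_{n+1}}_{u,t}-Y^{b_n}_{u,t}|\le C\eta_n(v-u)^\theta .
\end{equation}

\emph{Step 2: one starting point.} Let $J$ be an integer with $\delta=T/J\le\delta_0$, and let $s\in\{0,\delta,\dots,T-\delta\}$. For $t\in[s,s+\delta]$ write $Y^n_t(x)=Y^{b_n}_{s,t}(\vp(x))$. Define
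\[
\tau=\tau_n(x)=(s+\delta)\wedge\inf\big\{t\ge s:\ |Y^n_t(x)-E|\vee|Y^{n+1}_t(x)-E|\ge1/2\big\}
\]
and $D_t=(Y^n_{t\wedge\tau})^{-1}Y^{n+1}_{t\wedge\tau}$. For $s\le u\le t\le\tau$,
\[
D_t-D_u=(Y^n_t)^{-1}\big(Y^{b_{n+1}}_{u,t}-Y^{b_n}_{u,t}\big)Y^{n+1}_u ,
\]
and the outer factors have norms at most $2$ and $3/2$. By \eqref{bmo}, Lemma \ref{L2} applies to $D$ with $\eta=C\eta_n$. Take $M=2^n\lceil J^\theta\rceil$. Since $|Y^{n+1}_t-Y^n_t|\le\frac32|D_t-E|$ for $t\le\tau$, we obtain
\begin{equation}\label{one}
\sup_{s\le t\le\tau_n(x)}|Y^{n+1}_t(x)-Y^n_t(x)|\le CJ^{-\theta^2}2^{n(1-\theta)}\eta_n
\end{equation}
outside an event of probability at most $\exp\{-2^nJ^\theta\}$. The constant does not depend on $x,n,s,J$.

Let $\mathcal N_n\subset U$ be a $k_{n+1}^{-6}$-net with at most $C2^{12d\,2^n}$ points. Let $G_J$ be the event that \eqref{one} holds for all $s$, all $n\ge0$ and all $x\in\mathcal N_n$. Then
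\[
1-\P(G_J)\le CJ\sum_{n\ge0}2^{12d\,2^n}e^{-2^nJ^\theta}\to0,\qquad J\to\infty .
\]

\emph{Step 3: all starting points.} We argue pathwise on $\Omega_L\cap G_J$. Fix $s$ and an integer $N$. Let $\sigma$ be the first $t\in[s,s+\delta]$ at which
\[
\max_{n\le N}\max_{x\in U}|Y^n_t(x)-E|=1/2,
\]
and put $\sigma=s+\delta$ if there is no such $t$. Variation of constants gives
\[
Y^l_t(y)-Y^l_t(x)=Y^l_t(x)\int_s^tY^l_r(x)^{-1}\big(\nabla b_l(r,\vp_r(y))-\nabla b_l(r,\vp_r(x))\big)Y^l_r(y)\,dr .
\]
Since $|\nabla^2b_l|\le Ck_l^2$, it follows from \eqref{hol} that
\[
|Y^l_t(y)-Y^l_t(x)|\le CL\delta k_l^2|x-y|^{1/2},\qquad l\le N,\ t\le\sigma,\ x,y\in U .
\]
For $n<N$ we have $\sigma\le\tau_n(y)$ for every $y\in U$. Comparing $x$ with the nearest point of $\mathcal N_n$ and using \eqref{one}, we get
\[
\sup_{s\le t\le\sigma}\sup_{x\in U}|Y^{n+1}_t(x)-Y^n_t(x)|\le\gamma_n:=C\big(J^{-\theta^2}2^{n(1-\theta)}\eta_n+L\delta/k_{n+1}\big).
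\]
If $J$ exceeds a non-random number independent of $N$ and $s$, then $\sum_n\gamma_n\le1/4$. Since $Y^0=E$, the maximum that defines $\sigma$ is then at most $1/4$ at time $\sigma$. Hence $\sigma=s+\delta$.

As $N$ is arbitrary, $Y^n$ converges uniformly on $[s,s+\delta]\times U$, and the limit is within $1/4$ of $E$. Multiplying over the $J$ intervals, we obtain the convergence in the claim on $\Omega_L\cap G_J$. Letting $J\to\infty$ and then $L\to\infty$ proves the claim.

\emph{Step 4: conclusion.} By Lemma \ref{L5}, the continuous limit in the claim is a version of $Y$. By Theorem \ref{T1} and Fubini's theorem it is almost surely the weak gradient of $\vp_t$ for all $t$. So $\vp_t$ is of class $C^1$, with an everywhere invertible derivative. It is also proper, because $\vp_t(x)-x$ is bounded. A proper local diffeomorphism of $\R$ is a diffeomorphism by Hadamard's theorem. \qed

\section{The proof of Theorem \ref{T3}}\label{S6}

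It suffices to treat $d=1$. For $d>1$ one then takes the drift $(a(x_1),0,\dots,0)$.

\emph{Step 1: the drift.} Put $h(x)=\operatorname{dist}(x,2\mathbb Z)$ and
\[
a=\sum_{n\ge1}c_n\psi_n,\qquad\psi_n(x)=\cos\big(k_ne^{h(x)}\big),\qquad c_n=c\big(\omega(1/k_{n+1})-\omega(1/k_{n+2})\big).
\]
Here $c\in(0,1/3]$ is so small that $\sum_nc_n\le1$.

Let $r=|x-y|>0$. If $1/k_{n+1}\ge r$, concavity gives $c_n\le c\,\omega(r)/(rk_{n+1})$. Since $\psi_n$ has Lipschitz constant at most $ek_n$ and $k_{n+1}=k_n^2$, these indices contribute at most $ce\,\omega(r)\sum_{n\ge1}k_n^{-1}\le c\,\omega(r)$ to $|a(x)-a(y)|$. The remaining $c_n$ have sum at most $c\,\omega(r)$. Hence $|a(x)-a(y)|\le3c\,\omega(r)\le\omega(r)$.

Next, $c\,\omega(1/k_{n+1})=\sum_{l\ge n}c_l$. Changing the order of summation and using \eqref{sum} with $\theta=1/2$, we find that
\begin{equation}\label{div}
\sum_n2^{n/2}c_n=\infty .
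\end{equation}

\emph{Step 2: reduction to a family of martingales.} Apply It\^o's formula to primitives of mollifications of $a$ and pass to the limit. By Theorem \ref{T1},
\begin{equation}\label{logY}
\ln Y_t(x)=A_t(x)=2M_t(x)+2\int_x^{\vp_t(x)}a(y)\,dy-2\int_0^ta^2(\vp_s(x))\,ds,
\end{equation}
where $M_t(x)=-\int_0^ta(\vp_s(x))\,dw_s$. We take jointly measurable versions of all stochastic integrals depending on $x$. The sum of the last two terms in \eqref{logY} is bounded in absolute value by $4T+2\sup_t|w_t|$.

Fix $t_0\in(0,T]$ and a non-degenerate compact interval $I\subset(j,j+1)$, $j\in\mathbb Z$. We shall prove that
\begin{equation}\label{Xi}
\Xi:=\operatorname*{ess\,sup}_{x\in I}\ \min_{t\in[t_0,T]}M_t(x)=\infty\quad\text{almost surely}.
\end{equation}
By \eqref{logY}, the Sobolev derivative $Y_t$ is then essentially unbounded on $I$ for all $t\in[t_0,T]$. The theorem follows on taking countably many $I$ and $t_0$.

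Formula \eqref{logY} also gives $\sup_x\E\sup_tY_t(x)^{-1}<\infty$, so $\int_I\sup_tY_t(x)^{-1}dx<\infty$ almost surely. For $x<y$ we have $(y-x)^2\le\int_x^yY_t\,dz\int_x^yY_t^{-1}dz$. Together with \eqref{hol}, this yields a finite random $\xi$ such that
\begin{equation}\label{two}
\xi^{-1}|x-y|^2\le|\vp_t(x)-\vp_t(y)|\le\xi|x-y|^{1/2},\qquad x,y\in I,\ t\le T .
\end{equation}

\emph{Step 3: oscillatory integrals.} Put
\begin{gather*}
\sigma=t_0\wedge\inf\{t:\vp_t(I)\not\subset(j,j+1)\},\\
\Theta^{nl}_t(x,y)=\int_0^t\psi_n(\vp_s(x))\psi_l(\vp_s(y))\,ds .
\end{gather*}
Note that $\sigma>0$ almost surely.

\begin{Lemma}\label{L7}
There is an almost surely finite $n_*$ such that, for all $n\ge n_*$, $1\le l\le n$, $t\le\sigma$ and $x,y\in I$,
\begin{align}
|\Theta_t^{nl}(x,y)|&\le k_n^{-1/5}\quad\text{if $l<n$ or $|x-y|\ge k_n^{-1/10}$},\label{oa}\\
|\Theta_t^{nn}(x,x)-t/2|&\le k_n^{-1/5}.\label{ob}
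\end{align}
\end{Lemma}

\begin{proof}
The integrand of $\Theta^{nl}$ equals $\frac12(\cos\Phi_s^++\cos\Phi_s^-)$, where
\[
\Phi^\pm_s=k_ne^{h(\vp_s(x))}\pm k_le^{h(\vp_s(y))}.
\]
Let $\Phi$ be either of these processes. On $[j,j+1]$ the function $h$ is affine, with slope $\varsigma=\pm1$. So up to time $\sigma$,
\[
d\Phi_s=\varsigma\Phi_s\,dw_s+\beta_s\,ds,\qquad|\beta_s|\le3ek_n .
\]
Put $\sigma'=\sigma\wedge\inf\{s:|\Phi_s|\le k_n^{3/4}\}$ and $G(u)=u^{-2}\cos u$. For $|u|\ge1$ we have $|G(u)|+|G'(u)|\le4u^{-2}$ and $|u^2G''(u)+\cos u|\le10/|u|$. It\^o's formula for $G(\Phi)$ gives
\[
\Big|\int_0^t\cos\Phi_s\,ds-2\varsigma\int_0^t\Phi_sG'(\Phi_s)\,dw_s\Big|\le Ck_n^{-1/2},\qquad t\le\sigma'.
\]
The quadratic variation of this stochastic integral is at most $Ck_n^{-3/2}$. By the exponential martingale inequality, for all large $n$,
\[
\P\Big\{\sup_{t\le\sigma'}\Big|\int_0^t\cos\Phi_s\,ds\Big|>k_n^{-1/4}\Big\}\le2e^{-k_n/C}.
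\]
Take a grid in $I$ with mesh $k_n^{-4}$. By the Borel--Cantelli lemma, almost surely for all large $n$, this supremum is at most $k_n^{-1/4}$ for both signs, all $l\le n$ and all grid points $x,y$.

For large $n$ we have $\sigma'=\sigma$ in each of the following cases:
\begin{itemize}
\item $\Phi=\Phi^+$, because $\Phi^+\ge k_n$;
\item $\Phi=\Phi^-$ and $l<n$, because $\Phi^-\ge k_n-ek_n^{1/2}$;
\item $\Phi=\Phi^-$, $l=n$ and $|x-y|\ge\frac12k_n^{-1/10}$, because $|\Phi^-|\ge k_n^{4/5}/(4\xi)$ by \eqref{two}.
\end{itemize}
By \eqref{two}, replacing $x,y$ with the nearest grid points changes $\Phi^\pm$ by at most $2e\xi/k_n$. This proves \eqref{oa}. It also proves \eqref{ob}, since $\Phi^-=0$ when $l=n$ and $x=y$.
\end{proof}

\emph{Step 4: a second moment estimate.} Fix integers $1\le n_0<N$. Let $\tau$ be the minimum of $\sigma$ and the infimum of the times at which \eqref{oa} or \eqref{ob} is violated for some $n\ge n_0$, $l\le n$ and $x,y\in I$. This is a stopping time, and it does not depend on $N$. By continuity, \eqref{oa} and \eqref{ob} hold on $[0,\tau]$ for all $n\ge n_0$. On the event $\{n_*\le n_0\}$ we have $\tau=\sigma>0$.

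Put
\begin{gather*}
\lambda_n=\Big(\frac{2^n\ln2}{40T}\Big)^{1/2},\qquad f=\sum_{n=n_0}^N\lambda_n\psi_n,\\
Z(x)=\exp\Big\{-\int_0^\tau f(\vp_s(x))\,dw_s-\frac12\int_0^\tau f^2(\vp_s(x))\,ds\Big\},\qquad\bar Z=\frac1{|I|}\int_IZ(x)\,dx .
\end{gather*}
Then $\E\bar Z=1$. The product $Z(x)Z(y)$ equals a stochastic exponential of mean one multiplied by $e^{Q(x,y)}$, where
\[
Q(x,y)=\sum_{n,l=n_0}^N\lambda_n\lambda_l\Theta^{nl}_\tau(x,y).
\]
Let $r=|x-y|>0$. The terms covered by \eqref{oa} contribute at most
\[
\varepsilon(n_0)=2\sum_{n\ge n_0}n\lambda_n^2k_n^{-1/5},
\]
which tends to zero as $n_0\to\infty$. The other terms have $l=n$ and $2^n<10\log_2(1/r)$. They are absent if $r\ge k_{n_0}^{-1/10}$. Otherwise their sum is at most
\[
T\cdot\frac{\ln2}{40T}\cdot20\log_2(1/r)=\tfrac12\ln(1/r).
\]
Consequently
\[
\E\bar Z^2\le e^{\varepsilon(n_0)}\Big(1+\frac1{|I|^2}\iint_{I^2\cap\{|x-y|<k_{n_0}^{-1/10}\}}\frac{dx\,dy}{|x-y|^{1/2}}\Big).
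\]
Thus $\E|\bar Z-1|\le\varepsilon'(n_0)$, where $\varepsilon'(n_0)$ does not depend on $N$ and tends to zero as $n_0\to\infty$.

\emph{Step 5: change of measure.} Under the measure $Z(x)\,d\P$, the process $\tilde w_t=w_t+\int_0^{t\wedge\tau}f(\vp_s(x))\,ds$ is a Wiener process. For $t\ge t_0$,
\[
M_t(x)=-\int_0^ta(\vp_s(x))\,d\tilde w_s+\sum_{l\ge1}\sum_{n=n_0}^Nc_l\lambda_n\Theta^{ln}_\tau(x,x).
\]
Put $S=\sum_{n=n_0}^Nc_n\lambda_n$ and $C_1=\sum_{n\ge1}\lambda_nk_n^{-1/5}$. By \eqref{div}, $S\to\infty$ as $N\to\infty$; we take $N$ so large that $S>0$. By \eqref{oa}, \eqref{ob} and $\sum_lc_l\le1$, the double sum is at least $\tau S/2-C_1$. Doob's inequality for the first term therefore gives
\[
\E\Big[Z(x);\ \min_{t\in[t_0,T]}M_t(x)<\tau S/2-C_1-\sqrt S\Big]\le T/S .
\]
On the event $B_N=\{\Xi<\tau S/2-C_1-\sqrt S\}$, the inequality inside the brackets holds for almost all $x\in I$. Averaging over $x$, we get $\E[\bar Z;B_N]\le T/S$. Hence
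\[
\P(B_N)\le T/S+\varepsilon'(n_0).
\]
On $\{\Xi<\infty,\ n_*\le n_0\}$ the event $B_N$ occurs for all large $N$. So $\P\{\Xi<\infty,\ n_*\le n_0\}\le\varepsilon'(n_0)$. Letting $n_0\to\infty$ proves \eqref{Xi}. \qed

\section{Appendix: The proof of Lemma \ref{L3}}

Here $t\in[0,1]$, the pair $(p,q)$ is finite and admissible, and $g_t$ is the density of $w_t$.

\emph{Step 1: the heat equation.} Put $Sf(t,\cdot)=\int_t^1g_{r-t}*f(r,\cdot)\,dr$. Clearly $\|\nabla Sf\|_\infty\le C\|f\|_\infty$. We claim that
\begin{equation}\label{heat}
\|\varrho\nabla Sf\|_\infty+[\nabla Sf]+[\nabla^2Sf]\le C[f].
\end{equation}
We have $\varrho(y)\le e^{|y-y'|}\varrho(y')$. For $r\le1$, the kernel $e^{|y|}(g_r(y)+|\nabla g_r(y)|)$ has $L_1$-norm at most $Cr^{-1/2}$ and $L_{p/(p-1)}$-norm at most $Cr^{-1/2-d/(2p)}$. The last function belongs to $L_{q/(q-1)}(0,1)$, because $\theta>0$. The inequalities of Young and H\"older therefore bound $[Sf]$ and the first two terms of \eqref{heat}.

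For the third term we use the estimate
\[
\|\nabla^2SF\|_{L_q(0,1;L_p)}\le C\|F\|_{L_q(0,1;L_p)},\qquad1<p,q<\infty,
\]
from \cite{Kr}. Apply it to the identity
\[
\varrho Sf=S\big(\varrho f-\nabla\varrho\cdot\nabla Sf-\tfrac12(\Delta\varrho)Sf\big)
\]
and note that $|\nabla\varrho|+|\nabla^2\varrho|\le C\varrho$. This proves \eqref{heat}.

\emph{Step 2: Zvonkin's transformation.} If $\kappa$ is small, Picard iteration gives a solution of $u=S(b+(\nabla u)b)$ with $|\nabla u|\le1/2$. The solution is smooth. Indeed, on differentiating the iteration, the derivative of highest order enters with a factor at most $C\kappa$.

Put $H=E+\nabla u$. Then $u=S(Hb)$, $|H^{-1}|\le2$, and
\[
\partial_tH+\tfrac12\Delta H+\sum_{k=1}^db^k\partial_kH+H\nabla b=0 .
\]
Primes will mark the objects built from $b'$. Put $\varepsilon=[b-b']$. We apply \eqref{heat} to translates of $u=S(Hb)$, and to
\[
u-u'=S\big(H(b-b')+(H-H')b'\big).
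\]
Absorbing the term $C\kappa[H-H']$, we obtain
\begin{equation}\label{H}
\sup_z[\nabla H(\cdot,z+\cdot)]\le C,\qquad\|\varrho(H-H')\|_\infty+[\nabla H-\nabla H']\le C\varepsilon .
\end{equation}
By It\^o's formula, $Z_t=H(t,w_t)Y_t^b$ satisfies
\[
dZ_t=\sum_{k=0}^d\Gamma_k(t,w_t)Z_t\,dw^k_t,
\]
where $w^0_t=t$, $\Gamma_k=(\partial_kH)H^{-1}$ for $k\ge1$, and $\Gamma_0=-\sum_{k\ge1}b^k\Gamma_k$.

\emph{Step 3: integrals along the Wiener path.} Put
\[
\langle f\rangle=\Big(\int_0^1|f(t,w_t)|^2dt\Big)^{1/2},\qquad\vartheta=\sup_{t\le1}\varrho(w_t)^{-1}.
\]
All moments of $\vartheta$ are finite. The norm of $\varrho^{-2}g_r$ in the space dual to $L_{p/2}$ is at most $Cr^{-d/p}$. So H\"older's inequality gives
\[
\E\int_t^{t+\delta}|f(r,y+w_{r-t})|^2dr\le C\delta^{2\theta}[f(\cdot,y+\cdot)]^2,\qquad0\le t\le t+\delta\le1 .
\]
We recall Khas'minskii's lemma \cite{Kh}. If $F\ge0$ and $\E_t\int_t^{t_2}F(r,w_r)\,dr\le\alpha$ for all $t\in[t_1,t_2]$, then $\E_{t_1}(\int_{t_1}^{t_2}F(r,w_r)\,dr)^n\le n!\,\alpha^n$.

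Apply it first to $|\varrho f|^2$ on $[0,1]$, using $\langle f\rangle\le\vartheta\langle\varrho f\rangle$. Apply it next to $|\nabla H|^2$ on short intervals, using \eqref{H}. The results are
\begin{equation}\label{occ}
\|\langle f\rangle\|_m\le C_m[f],\qquad\E e^{c\langle\nabla H\rangle^2}\le C_c\quad\text{for every }c>0 .
\end{equation}

\emph{Step 4: comparison.} Let $dV=\sum_{k=0}^d(\Gamma_kV+F_k)\,dw^k$, where $V_0$ is non-random and $V$, $F_k$ are bounded adapted processes. Then
\begin{equation}\label{gron}
\Big\|\sup_t|V_t|\Big\|_m\le C\Big(|V_0|+\Big\|\int_0^1|F_0|\,dt\Big\|_{2m}+\sum_{k\ge1}\Big\|\Big(\int_0^1|F_k|^2dt\Big)^{1/2}\Big\|_{2m}\Big).
\end{equation}
To see this, put $\Lambda_t=t+\int_0^t\sum_k|\Gamma_k(r,w_r)|^2dr$ and $\tilde V=e^{-c\Lambda}V$. Apply It\^o's formula to $|\tilde V|^{2m}$, with the Hilbert--Schmidt norm, and then the Burkholder--Davis--Gundy and Young inequalities. For large $c=c(m,d)$, the terms containing $\Gamma_k$ are absorbed by $-2mc\int|\tilde V|^{2m}d\Lambda$. This bounds $\|\sup_t|\tilde V_t|\|_{2m}$ by the right-hand side of \eqref{gron}. It remains to note that $\|e^{c\Lambda_1}\|_{2m}\le C$ by \eqref{occ}.

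With $F_k=0$, estimate \eqref{gron} bounds all moments of $\sup_t|Z_t|$, and likewise of $\sup_t|Z_t'|$. Now take $V=Z-Z'$ and $F_k=(\Gamma_k-\Gamma_k')Z'$. By \eqref{H}, $|V_0|\le C\varepsilon$ and
\begin{gather*}
\langle\Gamma_k-\Gamma'_k\rangle\le C\big(\langle\nabla H-\nabla H'\rangle+\varepsilon\vartheta\langle\nabla H'\rangle\big),\qquad k\ge1,\\
\int_0^1|\Gamma_0-\Gamma_0'|(t,w_t)\,dt\le C\Big(\langle b-b'\rangle\langle\nabla H\rangle+\sum_{k\ge1}\langle\Gamma_k-\Gamma'_k\rangle\Big).
\end{gather*}
By \eqref{H}, \eqref{occ} and H\"older's inequality, these quantities are at most $C_m\varepsilon$ in every $L_m$. So \eqref{gron} gives $\|\sup_t|Z_t-Z_t'|\|_m\le C\varepsilon$. Finally,
\[
Y^b-Y^{b'}=H^{-1}(Z-Z')+H^{-1}(H'-H)(H')^{-1}Z',
\]
and $|H-H'|(t,w_t)\le C\varepsilon\vartheta$. The required estimate follows. \qed

\begin{thebibliography}{99}

\bibitem{ALL} L.~Anzeletti, K.~L\^e, and C.~Ling. Path-by-path uniqueness for stochastic differential equations under Krylov--R\"ockner condition. arXiv:2304.06802.

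\bibitem{AP12} O.~V. Aryasova and A.~Yu. Pilipenko. On properties of a flow generated by an SDE with discontinuous drift. \emph{Electron. J. Probab.}, 17, no.~106, 2012.

\bibitem{AP14} O.~V. Aryasova and A.~Yu. Pilipenko. On differentiability of stochastic flow for a multidimensional SDE with discontinuous drift. \emph{Electron. Commun. Probab.}, 19, no.~45, 2014. arXiv:1306.4816.

\bibitem{AP16} O.~V. Aryasova and A.~Yu. Pilipenko. A representation for the derivative with respect to the initial data of the solution of an SDE with a non-regular drift and a Gaussian noise. arXiv:1605.06911.

\bibitem{At} S.~Attanasio. Stochastic flows of diffeomorphisms for one-dimensional SDE with discontinuous drift. \emph{Electron. Commun. Probab.}, 15:213--226, 2010.

\bibitem{BMPD} D.~Ba\~nos, T.~Meyer-Brandis, F.~Proske, and S.~Duedahl. Computing deltas without derivatives. \emph{Finance Stoch.}, 21:509--549, 2017.

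\bibitem{Da1} A.~M. Davie. Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.}, Art. ID rnm124, 2007.

\bibitem{Da2} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, Art. ID abm009, 2007.

\bibitem{Du} R.~M. Dudley. The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.}, 1:290--330, 1967.

\bibitem{FF} E.~Fedrizzi and F.~Flandoli. H\"older flow and differentiability for SDEs with nonregular drift. \emph{Stoch. Anal. Appl.}, 31:708--736, 2013.

\bibitem{FGP} F.~Flandoli, M.~Gubinelli, and E.~Priola. Flow of diffeomorphisms for SDEs with unbounded H\"older continuous drift. \emph{Bull. Sci. Math.}, 134:405--422, 2010.

\bibitem{FP} H.~F\"ollmer and P.~Protter. On It\^o's formula for multidimensional Brownian motion. \emph{Probab. Theory Related Fields}, 116:1--20, 2000.

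\bibitem{FHL} P.~K. Friz, A.~Hocquet, and K.~L\^e. Rough stochastic differential equations. arXiv:2106.10340.

\bibitem{GG} L.~Galeati and M.~Gerencs\'er. Solution theory of fractional SDEs in complete subcritical regimes. \emph{Forum Math. Sigma}, 13, 2025.

\bibitem{Ka} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec}, 9:105--150, 1985.

\bibitem{Kh} R.~Z. Khas'minskii. On positive solutions of the equation $\mathfrak{A}u+Vu=0$. \emph{Theory Probab. Appl.}, 4:309--318, 1959.

\bibitem{Kr} N.~V. Krylov. The heat equation in $L_q((0,T),L_p)$-spaces with weights. \emph{SIAM J. Math. Anal.}, 32:1117--1141, 2001.

\bibitem{Le} K.~L\^e. Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation. arXiv:2210.15736.

\bibitem{MNP} S.-E.~A. Mohammed, T.~K. Nilssen, and F.~N. Proske. Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the transport equation. \emph{Ann. Probab.}, 43:1535--1576, 2015.

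\bibitem{Ve} A.~Yu. Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Math. USSR Sb.}, 39:387--403, 1981.

\bibitem{WLW} J.~Wei, G.~Lv, and W.~Wang. Stochastic transport equation with bounded and Dini continuous drift. arXiv:2105.08465.

\bibitem{Zv} A.~K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR Sb.}, 22:129--149, 1974.

\end{thebibliography}

\end{document}
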